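\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\e}{\varepsilon}
\renewcommand{\hat}{\widehat}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1.} (#2)\ }

\title[Sharp conditions for long-time convergence]{Sharp conditions for the long-time convergence of first-order Hamilton--Jacobi equations in the Wasserstein space}
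\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions $U$ of first-order Hamilton--Jacobi equations on $\mathcal P_2(\mathbb T^d)$. Bayraktar and Zitridis showed that $U(t,m)-\lambda t$ converges as $t\to+\infty$ under a quantitative integral convexity condition. We reach the same conclusion under a strictly weaker pointwise condition, which every strictly convex Hamiltonian satisfies. Conversely, a function $h$ of quadratic growth gives convergence for all Hamiltonians $h(p+c)+b\cdot p-F(m)$ only if it is strictly convex. We also show that the pointwise Barles--Souganidis condition does not imply convergence. For mean field control we treat every superlinear growth rate: a convex cost $L_0$ gives convergence for all Lagrangians $L_0(v)-c\cdot v+F(m)$ with $F$ continuous if and only if it is differentiable along rays and satisfies a doubling condition.
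\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\PP$ be the set of probability measures on the torus $\T^d=\R^d/\Z^d$, with the Wasserstein distance $\dd_2$. Given $H\colon\T^d\times\R^d\times\PP\to\R$ and $G\in C(\PP)$, we consider the Hamilton--Jacobi (HJ) equation
\begin{equation}\label{HJB}\tag{HJB}
\begin{cases}
\partial_tU+\int_{\T^d}H\big(x,D_mU(t,m,x),m\big)\,m(dx)=0,&(t,m)\in(0,+\infty)\times\PP,\\
U(0,m)=G(m),&m\in\PP,
\end{cases}
\end{equation}
together with the ergodic problem
\begin{equation}\label{erg}
\lambda+\int_{\T^d}H\big(x,D_mV(m,x),m\big)\,m(dx)=0,\qquad m\in\PP.
\end{equation}
We ask for which Hamiltonians there is a solution $(\lambda,V)$ of \eqref{erg} such that
\begin{equation}\label{LTB}
\lim_{t\to+\infty}\ \sup_{m\in\PP}|U(t,m)-\lambda t-V(m)|=0.
\end{equation}

\subsection{Hamilton--Jacobi equations and mean field control}
For $H$ of quadratic growth, convex or not, we understand \eqref{HJB} in the lifted viscosity sense of \cite{GMS,BZ}. For convex $H$ there is also a control formula, which makes sense for any superlinear growth.

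By a \emph{flow} on $[0,t]$ we mean a process $X=(X_s)_{0\le s\le t}$, on any probability space, with absolutely continuous paths in $\T^d$. We write $m_s$ for the law of $X_s$. Given a Lagrangian $L$, the action and the value function are
\begin{equation}\label{value}
A(X):=\E\int_0^tL(X_s,\dot X_s,m_s)\,ds,\qquad
T_tG(m):=\inf\big\{G(m_0)+A(X):\ m_t=m\big\}.
\end{equation}
After reversing time, this is a deterministic mean field control problem with horizon $t$ and terminal cost $G$. Its Hamiltonian is the Legendre transform $L^*(x,p,m)=\sup_v\{p\cdot v-L(x,v,m)\}$.

\subsection{Long-time behavior in finite dimensions}
For $\partial_tu+H_0(x,Du)=0$ on $\T^d$, convergence was proved by Namah--Roquejoffre \cite{NR} in the presence of a set of equilibria, and by Fathi \cite{F} for Tonelli Hamiltonians. It holds for all continuous, coercive and strictly convex $H_0$; see Barles--Souganidis \cite{BS} and Davini--Siconolfi \cite{DS}. The result of \cite{BS} also covers non-convex Hamiltonians. With the ergodic constant normalized to $0$, it is enough that for each small $\eta>0$ there be $\psi_\eta>0$ such that, for all $\mu\in(0,1]$,
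\begin{equation}\label{SCA}\tag{SCA}
H_0(x,p+q)\ge\eta,\ \ H_0(x,q)\le0\ \Longrightarrow\
\mu H_0\big(x,\tfrac p\mu+q\big)\ge H_0(x,p+q)+\psi_\eta(1-\mu).
\end{equation}
Refinements can be found in \cite{II,BIM}. Some hypothesis is needed, since an affine piece of $H_0$ can carry traveling waves \cite{BS}.

\subsection{The problem in infinite dimensions and our results}
Weak KAM theory for infinitely many particles was developed by Gangbo--Tudorascu \cite{GT} and Gomes--Nurbekyan \cite{GN}, among others. Cardaliaguet--Masoero \cite{CM} proved convergence of the value function in the presence of non-degenerate noise, for uniformly convex Hamiltonians.

The closest result to ours is that of Bayraktar--Zitridis \cite[Theorem 2.1]{BZ}. They prove \eqref{LTB} for Hamiltonians of quadratic growth satisfying an integral form of \eqref{SCA}, called (i-SCA). This covers the strongly convex Hamiltonians and some non-convex ones. It does not cover all strictly convex ones (Example \ref{exstrict}). We improve their theorem as follows.

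\begin{enumerate}
\item We replace (i-SCA) by a strictly weaker condition, which is pointwise and involves no modulus of convexity. It holds for every strictly convex $H$ (Theorem \ref{main1}).
\item We show that strict convexity is necessary as well as sufficient for convergence to hold regardless of lower order terms (Theorem \ref{main2}). The same construction shows that the pointwise condition \eqref{SCA} is not sufficient in $\PP$, even for a smooth Hamiltonian with $d=1$ (Example \ref{exSCA}).
\item For the control problem we remove the quadratic growth (Theorem \ref{main3}), and we determine all the kinetic costs for which convergence always holds (Theorem \ref{main4}). The answer involves a doubling condition that is not needed in finite dimensions.
\end{enumerate}

Our convergence proof uses several finite-dimensional ideas. These are asymptotic monotonicity \cite{BS}, monotonicity on the equilibrium set \cite{NR}, small time changes of minimizers \cite{DS,II}, and minimizing measures \cite{M} with the computation of their energy by rescaling time \cite{DC}. The counterexamples rely on the fact that a population can split into groups with different momenta.

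\subsection{Organization of the paper}
Section \ref{sec2} contains the statements. Section \ref{sec3} collects facts on viscosity solutions and value functions, and Section \ref{sec4} gives two applications. We prove convergence in Section \ref{sec5} and the converse statements in Section \ref{sec6}. Technical proofs are in Appendix \ref{appA}, and the comparison with (i-SCA) is in Appendix \ref{appB}.

\subsection{Notation}
We write $|y|_\T$ for the distance from $y$ to $\Z^d$, and $e_1$ for the first basis vector. The Wasserstein distances satisfy $\dd_1\le\dd_2$ and induce the same compact topology on $\PP$. We fix a non-atomic probability space $(\Omega,\mathcal F,\mathbb P)$ and set $\HH=L^2(\Omega;\R^d)$. Functions on $\T^d$ are identified with periodic functions. For $X\in\HH$, $\mathcal L(X)\in\PP$ is the law of $X$ modulo $\Z^d$. The lifts are
\[
\hat G(X)=G(\mathcal L(X)),\qquad \hat H(X,P)=\E[H(X,P,\mathcal L(X))].
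\]
The constant $C$ may change from line to line.

\section{Assumptions and main results}\label{sec2}

\subsection{Assumptions}
The standing assumption on $H$ is that of \cite{BZ}.

\smallskip\noindent
\textbf{(A1).} There is $C\ge1$ such that $C^{-1}|p|^2-C\le H(x,p,m)\le C(1+|p|^2)$ and
\[
|H(x,p,m)-H(x',p',m')|\le C(1+|p|+|p'|)\big(|x-x'|_\T+|p-p'|+\dd_2(m,m')\big).
\]
It determines the ergodic constant $\lambda$ (Proposition \ref{known}). We define the equilibrium set, which may be empty, by
\[
\mathcal E:=\Big\{m\in\PP:\ \lambda+\int_{\T^d}\min_pH(x,p,m)\,m(dx)\ge0\Big\}.
\]
Our structural assumption is the following.

\smallskip\noindent
\textbf{(C).} For every $m\notin\mathcal E$ and $m$-a.e.\ $x$, the function $H(x,\cdot,m)$ is convex, and it is constant on every segment on which it is affine.

\smallskip\noindent
For comparison, the hypothesis of \cite{BZ} is:

\smallskip\noindent
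\textbf{(i-SCA).} There are $c_*\ge1$ and, for each $\eta>0$, a number $\psi_\eta>0$ such that
\[
\mu\big(\hat H(X,P/\mu+Q)+\lambda\big)\ge\hat H(X,P+Q)+\lambda+(\psi_\eta-c_*\theta)(1-\mu)
\]
whenever $\mu\in(0,1]$, $\theta\in[0,\eta/2]$, $\hat H(X,P+Q)+\lambda\ge\eta$ and $\hat H(X,Q)+\lambda\le\theta$.

\smallskip
We turn to the control problem. A function $\ell\colon\R^d\to\R$ is \emph{differentiable along rays} if $\theta\mapsto\ell(\theta v)$ is differentiable at $\theta=1$ for every $v$.

\smallskip\noindent
\textbf{(L1).} $L$ is continuous and convex in $v$, and $L(x,v,m)/|v|\to+\infty$ as $|v|\to\infty$, uniformly in $(x,m)$.

\smallskip\noindent
\textbf{(L2).} For some $C$, one of the following two inequalities holds everywhere:
\[
\text{(a)}\ \ L(x,2v,m)\le C(1+|L(x,v,m)|),\qquad
\text{(b)}\ \ |L(x,v,m)-L(x,v,m')|\le C\dd_1(m,m').
\]
Under (L1) there is a unique $\lambda$ for which $T_tG-\lambda t$ is bounded (Lemma \ref{semigroup}).

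\smallskip\noindent
\textbf{(L3).} For every $m$ with $\int L(x,0,m)\,m(dx)>\lambda$ and $m$-a.e.\ $x$, the function $L(x,\cdot,m)$ is differentiable along rays.

\begin{remark}[On the assumptions]\label{duality}
(i) Condition (C) holds if $H$ is strictly convex in $p$, and (L3) holds if $L$ is differentiable in $v$. In these cases one does not need to know $\lambda$.

(ii) Let $\ell$ be convex and superlinear. The one-sided derivatives of $\theta\mapsto\ell(\theta v)$ at $1$ are the extreme values of $p\cdot v$ over $p\in\partial\ell(v)$. On this set $\ell^*(p)=p\cdot v-\ell(v)$, and every segment on which $\ell^*$ is affine lies in such a set. Hence $\ell$ is differentiable along rays if and only if $\ell^*$ is constant on every segment on which it is affine.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{main1}
Assume (A1) and (C). For every $G\in C(\PP)$, the $L$-viscosity solution $U$ of \eqref{HJB} satisfies \eqref{LTB}, where $V$ is a $\dd_2$-Lipschitz $L$-viscosity solution of \eqref{erg}.

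Moreover, under (A1), condition (i-SCA) implies (C), and the reverse implication is false.
\end{theorem}

In the next theorem $h$ is not assumed to be convex.

\begin{theorem}\label{main2}
Let $h\colon\R^d\to\R$ satisfy (A1). The following are equivalent.
\begin{enumerate}
\item[(i)] $h$ is strictly convex.
\item[(ii)] For all $b,c\in\R^d$ and all $\dd_2$-Lipschitz $F,G$, the convergence \eqref{LTB} holds for
\begin{equation}\label{family}
H(x,p,m)=h(p+c)+b\cdot p-F(m).
\end{equation}
\end{enumerate}
If (i) fails, then there are counterexamples to (ii) for a dense set of $b\in\R^d$.
\end{theorem}

The last two theorems allow any superlinear growth.

\begin{theorem}\label{main3}
Assume (L1)--(L3). For every $G\in C(\PP)$, $T_tG-\lambda t$ converges uniformly, as $t\to+\infty$, to a function $V\in C(\PP)$ such that $T_tV=V+\lambda t$ for all $t\ge0$.
\end{theorem}

\begin{theorem}\label{main4}
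Let $L_0\colon\R^d\to\R$ be convex and superlinear. The following are equivalent.
\begin{enumerate}
\item[(i)] $L_0$ is differentiable along rays, and $L_0(2v)\le C(1+|L_0(v)|)$ for some $C$ and all $v$.
\item[(ii)] For all $c\in\R^d$ and $F,G\in C(\PP)$, $T_tG-\lambda t$ converges for the Lagrangian $L_0(v)-c\cdot v+F(m)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The necessity statements in Theorems \ref{main2} and \ref{main4} concern families of equations. We do not claim that (C) is necessary for one fixed Hamiltonian.
\end{remark}

\subsection{Outline of the proof}
The main step is the following property of the value function.

\begin{proposition}[Asymptotic monotonicity]\label{AMP}
Assume (L1)--(L3) with $\lambda=0$. For all $G\in C(\PP)$ and $\tau>0$,
\[
\limsup_{t\to+\infty}\ \max_{\PP}\,(T_{t+\tau}G-T_tG)\le0 .
\]
\end{proposition}

To prove it, we make an optimal flow of duration $t$ last for an extra time $\tau$. If the flow comes near an equilibrium, we pause there. Otherwise we slow it down by the factor $1+\tau/t$. We estimate the cost of doing so on a limiting occupation measure, which is why no modulus of convexity is needed. Theorem \ref{main3} follows by compactness. For Theorem \ref{main1}, we show that the limits of the time translates of $U$ solve the equation in which $H$ is replaced by its convex envelope.

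\section{Viscosity solutions and value functions}\label{sec3}

\subsection{Definitions and known results}
A continuous $U$ is an \emph{$L$-viscosity subsolution} of the equation in \eqref{HJB} if
\[
\partial_t\Phi(t,X)+\hat H(X,D\Phi(t,X))\le0
\]
whenever $\Phi$ is continuously Fr\'echet differentiable and $\hat U-\Phi$ has a local maximum at $(t,X)\in(0,+\infty)\times\HH$. Supersolutions, solutions, and the corresponding notions for \eqref{erg} are defined in the usual way. We use the following results \cite[Theorem 3.1, Propositions 3.2 and 5.1]{BZ}; the first comes from \cite[Theorem 7.4]{GMS}.

\begin{proposition}\label{known}
Assume (A1).
\begin{enumerate}
\item[(i)] If $U_1$ is a continuous subsolution, $U_2$ is a continuous supersolution and $U_1(0,\cdot)\le U_2(0,\cdot)$, then $U_1\le U_2$.
\item[(ii)] If $G$ is $\dd_2$-Lipschitz, then \eqref{HJB} has a solution $U$, which is Lipschitz on $[0,+\infty)\times\PP$.
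\item[(iii)] There is a unique $\lambda$ for which \eqref{erg} has a $\dd_2$-Lipschitz solution, and $U-\lambda t$ is bounded.
\end{enumerate}
\end{proposition}

We write $S_tG=U(t,\cdot)$. By (i), $S_t$ is a non-expansive semigroup for the uniform norm. It therefore extends to $C(\PP)$. Since viscosity solutions are stable under uniform limits, $S_tG$ is the unique solution of \eqref{HJB} for every continuous $G$.

\subsection{The value function}
The four statements below are proved in Appendix \ref{appA}. We identify a flow with its law on $C([0,t];\T^d)$ and use the weak topology. The action is $+\infty$ for laws that are not carried by absolutely continuous paths.

\begin{lemma}\label{trunc}
Assume (L1). There are Lagrangians $L_k$ satisfying (L1) and increasing to $L$, with actions $A_k$, such that:
\begin{enumerate}
\item[(i)] for each $k$, $L_k(x,\theta v,m)/L(x,v,m)\to0$ as $|v|\to\infty$, uniformly in $(x,m)$ and $\theta\in[0,2]$;
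\item[(ii)] on each time interval, $A_k$ and $A$ have compact sublevel sets, and $\min A_k\uparrow\min A$.
\end{enumerate}
In particular, the infimum in \eqref{value} is attained for $G\in C(\PP)$.
\end{lemma}

\begin{lemma}\label{semigroup}
Assume (L1). Then $T_t$ is an order-preserving, non-expansive semigroup on $C(\PP)$. There is $\lambda\in\R$ such that, for every $G\in C(\PP)$, the function $T_tG(m)-\lambda t$ is bounded and uniformly continuous on $[0,+\infty)\times\PP$.
\end{lemma}

\begin{lemma}\label{speed}
Assume (L1) and (L2)(b). There is $K$ such that every optimal flow in \eqref{value} with $t\ge1$ has $K$-Lipschitz paths almost surely.
\end{lemma}

\begin{proposition}\label{repr}
Assume (A1). Let $L=H^*$, and let $H^{**}$ be the convex envelope of $H$ in $p$. Then $L$ satisfies (L1) and (L2)(a), and $H^{**}$ satisfies (A1). The solution of \eqref{HJB} with Hamiltonian $H^{**}$ is $T_tG$. Moreover, $S_tG\le T_tG$.
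\end{proposition}

\section{Applications}\label{sec4}

\subsection{Mean field control problems}
Let $L=L_1(x,v)+F(m)$, where $L_1$ satisfies (L1) and is differentiable in $v$. Every Tonelli Lagrangian $L_1$ is of this kind. By Theorem \ref{main3}, $T_tG-\lambda t$ converges whenever $F$ is $\dd_1$-Lipschitz. If
\[
C^{-1}|v|^r-C\le L_1(x,v)\le C(1+|v|^r)\qquad\text{for some }r>1,
\]
then continuity of $F$ is enough. By Theorem \ref{main4}, continuity of $F$ is not enough for the Tonelli Lagrangian $L_1=\cosh|v|-c\cdot v$ with a suitable $c$.

\subsection{A zero-sum game}
The game in \cite[Section 4.2]{BZ} leads to
\[
H=\tfrac12|p|^2-\rho\chi(m)(|p|-s_0)_+-F(m),
\]
where $F,\chi$ are Lipschitz, $\min F=0$, $0\le\chi\le1$ and $\chi F=0$. Convergence is proved there for $0<\rho<s_0/6$.

Theorem \ref{main1} gives it for $0<\rho\le2s_0$. Indeed, in this range $\min_pH=H(x,0,m)=-F(m)$. Thus $0$ is a subsolution, and $0\le S_t0\le T_t0\le tF$. It follows that $\lambda=0$ and $\mathcal E=\{F=0\}$. Outside $\mathcal E$ we have $\chi=0$, so (C) holds.

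\section{Proof of the convergence results}\label{sec5}

\subsection{Asymptotic monotonicity}

\begin{proof}[Proof of Proposition \ref{AMP}]
Take $t_n\to+\infty$ and $\bar m_n\in\PP$ such that
\[
\Delta_n:=T_{t_n+\tau}G(\bar m_n)-T_{t_n}G(\bar m_n)
\]
converges to the upper limit in the statement. Let $X^n$ be optimal for $T_{t_n}G(\bar m_n)$, with marginals $m^n_s$.

\step{1}{Occupation measures}
Define probability measures $\Gamma_n$ on $\T^d\times\R^d\times\PP$ by
\[
\int\varphi\,d\Gamma_n=\frac1{t_n}\E\int_0^{t_n}\varphi(X^n_s,\dot X^n_s,m^n_s)\,ds .
\]
Since $\lambda=0$, the actions $A(X^n)$ are bounded, so $\int L\,d\Gamma_n\to0$. By (L1) the sequence is tight, and we may assume that $\Gamma_n\to\Gamma$ weakly. Set
\[
\Lambda(\theta):=\int L(x,\theta v,m)\,d\Gamma,\qquad\theta\in[0,2].
\]
As $L$ is continuous and bounded below, $\Lambda(1)\le0$. Under (L2)(a) this implies $\Lambda(2)<\infty$. Under (L2)(b) the same is true, because $\Gamma$ has compact support by Lemma \ref{speed}. So $\Lambda$ is finite and convex on $[0,2]$.

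\step{2}{$\Lambda$ is minimal at $1$}
Fix $\theta\in(0,2]$, $k$ and $S>0$. Let $a_k(S)$ be the minimum of $A_k$ over all flows on $[0,S]$. Cutting the flow $s\mapsto X^n_{\theta s}$ into pieces of duration $S$ and a remainder gives
\[
\frac{t_n}\theta\int L_k(x,\theta v,m)\,d\Gamma_n\ge\Big\lfloor\frac{t_n}{\theta S}\Big\rfloor a_k(S)-CS .
\]
By Lemma \ref{trunc}(i), the integrand is uniformly integrable with respect to $(\Gamma_n)$. Hence
\[
\Lambda(\theta)\ge\int L_k(x,\theta v,m)\,d\Gamma\ge\frac{a_k(S)}S .
\]
By Lemma \ref{trunc}(ii), $a_k(S)\to\min T_S0$ as $k\to\infty$, and this limit is bounded in $S$. Letting $S\to\infty$, we get $\Lambda(\theta)\ge0$. Therefore
\begin{equation}\label{Lmin}
\Lambda(1)=0=\min_{(0,2]}\Lambda .
\end{equation}

\step{3}{Pausing}
Let $\ell(m):=\int L(x,0,m)\,m(dx)$. Along a subsequence, $\min_s\ell(m^n_s)$ converges to some $\ell_*$. Insert in $X^n$ a pause of duration $\tau$ at a time where this minimum is attained. This shows that $\Delta_n\le\tau\min_s\ell(m_s^n)$, and the proof is finished if $\ell_*\le0$. From now on we assume $\ell_*>0$. Then $\ell(m)>0$ for $\Gamma$-a.e.\ $(x,v,m)$.

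\step{4}{$\Lambda'(1)=0$}
The jump of the derivative of $\theta\mapsto L(x,\theta v,m)$ at $1$ is
\[
\inf_{\delta>0}\ \delta^{-1}\big[L(x,(1+\delta)v,m)+L(x,(1-\delta)v,m)-2L(x,v,m)\big],
\]
which is upper semicontinuous. So the set $B$ of pairs $(x,m)$ for which $L(x,\cdot,m)$ is not differentiable along rays is $\sigma$-compact.

For continuous $\varphi$, the identity
\[
\int\varphi(x,m)\,d\Gamma=\int\Big(\int\varphi(y,m)\,m(dy)\Big)d\Gamma
\]
holds because it holds for each $\Gamma_n$. It extends to bounded Borel $\varphi$. Taking $\varphi=\mathbf 1_B$ and using (L3) and Step 3, we find that $(x,m)\notin B$ for $\Gamma$-a.e.\ $(x,v,m)$.

For $\theta\in[0,2]$, the difference quotients of $L(x,\theta v,m)$ at $1$ lie between the integrable functions $L(x,v,m)-L(x,0,m)$ and $L(x,2v,m)-L(x,v,m)$. By dominated convergence, $\Lambda$ is differentiable at $1$. By \eqref{Lmin}, $\Lambda'(1)=0$.

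\step{5}{Slowing down}
For $\delta>0$ let
\[
g_\delta(x,v,m):=\frac1\delta\Big[(1+\delta)L\Big(x,\frac v{1+\delta},m\Big)-L(x,v,m)\Big].
\]
Since $r\mapsto rL(x,v/r,m)$ is convex on $(0,\infty)$, $g_\delta$ is nondecreasing in $\delta$. Convexity of $L$ also gives $g_\delta\le L(x,0,m)\le C$.

Put $\delta_n=\tau/t_n$. The flow $s\mapsto X^n_{s/(1+\delta_n)}$ is admissible for $T_{t_n+\tau}G(\bar m_n)$, so $\Delta_n\le\tau\int g_{\delta_n}\,d\Gamma_n$. For fixed $\delta>0$, the function $g_\delta$ is continuous and bounded above. Hence
\[
\lim_n\Delta_n\le\tau\limsup_n\int g_\delta\,d\Gamma_n\le\tau\int g_\delta\,d\Gamma=\tau\,\frac{1+\delta}\delta\,\Lambda\Big(\frac1{1+\delta}\Big).
\]
The right-hand side tends to $-\tau\Lambda'(1)=0$ as $\delta\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{main3} and \ref{main1}}
In both proofs we add a constant to $L$ or $H$ so that $\lambda=0$.

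\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{semigroup} and the Arzel\`a--Ascoli theorem, $T_{t_n}G\to G_\infty$ uniformly for some $t_n\to+\infty$. Proposition \ref{AMP} gives $T_\tau G_\infty\le G_\infty$ for all $\tau>0$. Thus $T_tG_\infty$ is nonincreasing in $t$. It is bounded and equicontinuous, so it converges uniformly to some $V$, and $T_tV=V$. Finally,
\begin{equation}\label{final}
\|T_{t_n+t}G-V\|_\infty\le\|T_{t_n}G-G_\infty\|_\infty+\|T_tG_\infty-V\|_\infty .
\end{equation}
We let $t\to+\infty$ and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The comparison with (i-SCA) is made in Appendix \ref{appB}. Let $L=H^*$. Since $L(x,0,m)=-\min_pH(x,p,m)$, we have
\[
\mathcal E=\Big\{m:\ \int L(x,0,m)\,m(dx)\le0\Big\}.
\]
Assume first that $G$ is Lipschitz. By Proposition \ref{known}, $S_{t_n}G\to G_\infty$ uniformly for some $t_n\to+\infty$. Set
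\[
W(t,\cdot):=S_tG_\infty=\lim_nS_{t_n+t}G .
\]

\step{1}{$W$ is stationary on $\mathcal E$}
Let $m\in\mathcal E$. Proposition \ref{repr} and the constant flow give
\[
S_{t+\tau}G(m)\le T_\tau(S_tG)(m)\le S_tG(m).
\]
So $S_tG(m)$ has a limit, and $W(t,m)$ does not depend on $t$.

\step{2}{$W$ solves the convexified equation}
Since $H^{**}\le H$, $W$ is a subsolution for $H^{**}$. Suppose that $\hat W-\Phi$ has a local minimum at $(t,X)$, and let $m=\mathcal L(X)$ and $P=D\Phi(t,X)$.

If $m\notin\mathcal E$, then $H^{**}(X,P,m)=H(X,P,m)$ a.s.\ by (C). The supersolution inequality for $H^{**}$ is then the one for $H$. If $m\in\mathcal E$, then $\partial_t\Phi(t,X)=0$ by Step 1, while
\[
\E[H^{**}(X,P,m)]\ge\int\min_pH(x,p,m)\,m(dx)\ge0 .
\]
Thus $W$ is a solution for $H^{**}$, and $W(t,\cdot)=T_tG_\infty$ by Proposition \ref{repr}.

\step{3}{Conclusion}
Since $W$ is bounded, the ergodic constant of $L$ is also $0$. By Remark \ref{duality}(ii), (C) then implies (L3). Theorem \ref{main3} shows that $W(t,\cdot)$ converges uniformly to some $V$, and $S_tV=T_tV=V$. Inequality \eqref{final}, written for $S_t$, gives $S_tG\to V$.

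Both semigroups are non-expansive, so these conclusions extend by density to all $G\in C(\PP)$. The identity $S_tV=V$ implies that $V$ solves \eqref{erg}. Testing $T_tV=V$ with a $\dd_2$-geodesic gives
\[
V(m')\le V(m)+C\big(t+\dd_2^2(m,m')/t\big)\qquad\text{for all }t>0.
\]
Hence $V$ is $\dd_2$-Lipschitz.
\end{proof}

\section{Counterexamples}\label{sec6}

\subsection{Hamiltonians that are not strictly convex}
We construct a traveling wave on a circle of Dirac masses. The particles in a Dirac mass carry two different momenta, and the proportion of the two varies along the wave.

\begin{proposition}\label{wave}
Let $h$ satisfy (A1), and suppose that $p\mapsto h(p)-v_0\cdot p$ attains its minimum at two distinct points $c\pm q$. Let $k\in\Z^d$ be a primitive vector with $k\cdot q\ne0$, let $\sigma>0$, and set
\[
b:=\sigma k-v_0,\qquad D(m):=\min_{s\in\R}\dd_2(m,\delta_{sk}).
\]
Let $j=1$; if $h$ is $C^2$ near $c\pm q$, we also allow $j=2$.

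Then there are $\kappa>0$ and a $\dd_1$-Lipschitz $G$ with the following property. If $F$ is $\dd_2$-Lipschitz, $F\ge\kappa D^j$, and $F=0$ on $\{D=0\}$, then the Hamiltonian \eqref{family} has ergodic constant $\lambda=-\frac12(h(c+q)+h(c-q))$, and
\begin{equation}\label{waveformula}
U(t,\delta_{sk})-\lambda t=\frac{k\cdot q}{4\pi}\sin\big(2\pi(s-\sigma t)\big),\qquad t\ge0,\ s\in\R.
\end{equation}
\end{proposition}

\begin{proof}
Define $\lambda$ by the formula in the statement. It will follow from \eqref{waveformula} that this is the ergodic constant. We can write
\[
H(x,p,m)=K(p)+\sigma k\cdot p-\lambda-F(m),\qquad\text{where }K\ge0\text{ and }K(\pm q)=0 .
\]
On bounded sets, $K(p)\le C|p\mp q|^j$ for both signs.

\step{1}{Splitting the mass}
For $|a|\le\frac12$ and $Y\in L^1(\Omega;\R)$, let
\[
Q(a,Y):=\sup\big\{\E[\xi Y]:\ \xi\colon\Omega\to\{-1,1\},\ \E\xi=a\big\}.
\]
For every admissible $\xi$ and every $y\in\R$ we have $\E[\xi Y]\le\E|Y-y|+ay$. Choose $y$ with
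\[
\mathbb P(Y>y)\le\tfrac{1+a}2\le\mathbb P(Y\ge y).
\]
As $\Omega$ is non-atomic, some admissible $\xi$ equals $\operatorname{sign}(Y-y)$ on $\{Y\ne y\}$, and it gives equality. So the supremum is attained, and
\[
Q(a,Y)=\min_{y\in\R}\{\E|Y-y|+ay\}
\]
depends only on $a$ and the law of $Y$. By Markov's inequality, the chosen $y$ satisfies $|y|\le4\E|Y|$. Consequently
\begin{equation}\label{Qprop}
\begin{gathered}
|Q(a,Y)-Q(a',Y')|\le4|a-a'|\,\E|Y|+\E|Y-Y'|,\\
Q(a,Y+y)=Q(a,Y)+ay\quad\text{for }y\in\R.
\end{gathered}
\end{equation}

\step{2}{The initial datum}
Set
\[
w(s)=\frac{k\cdot q}{4\pi}\sin2\pi s,\quad a(s)=\frac12\cos2\pi s,\quad
f(y)=\sum_{i=1}^d\frac{q_i}{2\pi}\sin2\pi y_i,\quad \rho(y)=\sum_{i=1}^d\sin^2\pi y_i .
\]
Then $w'=(k\cdot q)a$, $f(0)=0$, $Df(0)=q$ and $4|y|_\T^2\le\rho(y)\le\pi^2|y|_\T^2$. For $X\in\HH$ with $\mathcal L(X)=m$, put
\[
\Psi(s,X):=w(s)+Q\big(a(s),f(X-sk)\big).
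\]
Let $s_0$ attain $D(m)$. Let $|s-s_0|\le\frac12$ and $r:=\dd_2(m,\delta_{sk})\ge D(m)$. Since $k$ is primitive, $s\mapsto sk$ embeds $\T$ in $\T^d$, so $|s-s_0|\le C|sk-s_0k|_\T\le2Cr$. With $Y_0=f(X-s_0k)$, Taylor's formula gives
\[
\E|Y_0|\le Cr,\qquad\E\big|f(X-sk)-Y_0+(s-s_0)\,k\cdot q\big|\le Cr^2 .
\]
By \eqref{Qprop},
\begin{equation}\label{Psi}
\Psi(s,X)\le w(s)-(s-s_0)w'(s)+Q(a(s_0),Y_0)+Cr^2\le\Psi(s_0,X)+C_1r^2,
\end{equation}
where $C_1>0$ depends only on $k$ and $q$. We define
\begin{equation}\label{Gdef}
\hat G(X):=\max_{s\in\T}\big\{\Psi(s,X)-C_1\E\rho(X-sk)\big\}.
\end{equation}
This is the lift of a $\dd_1$-Lipschitz function $G$. If $s$ is a maximizer, then comparing it with $s_0$ and using \eqref{Psi} gives $4C_1r^2\le C_1r^2+\pi^2C_1D(m)^2$. Thus
\begin{equation}\label{loc}
\dd_2(m,\delta_{sk})\le2D(m)\qquad\text{for every maximizer $s$ in \eqref{Gdef}.}
\end{equation}
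In particular, $G(\delta_{sk})=w(s)$ for all $s$.

\step{3}{Lower bound}
We claim that $\hat W(t,X):=\hat G(X-\sigma tk)+\lambda t$ is a subsolution if $\kappa$ is large. Let $\hat W-\Phi$ have a local maximum at $(t,X)$, and let $m=\mathcal L(X)$. Take $s$ and $\xi$ optimal in the definition of $\hat G(X-\sigma tk)$. The $C^1$ function
\[
(t',X')\mapsto w(s)+\E\big[(\xi f-C_1\rho)(X'-(s+\sigma t')k)\big]+\lambda t'
\]
touches $\hat W$ from below at $(t,X)$, so it has the same derivatives as $\Phi$ there. With $Y=X-(s+\sigma t)k$, this means
\[
P:=D\Phi(t,X)=\xi Df(Y)-C_1D\rho(Y),\qquad\partial_t\Phi(t,X)=\lambda-\sigma k\cdot\E P .
\]
Hence $|P-\xi q|\le C|Y|_\T$. The function $D$ is invariant under translations in the direction $k$, so \eqref{loc} gives $\E|Y|_\T^2\le4D(m)^2$. Therefore
\[
\partial_t\Phi+\hat H(X,P)=\E K(P)-F(m)\le C\,\E|Y|_\T^j-F(m)\le(4C-\kappa)D(m)^j .
\]
This is nonpositive for $\kappa\ge4C$. By comparison, $U(t,\delta_{sk})\ge w(s-\sigma t)+\lambda t$.

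\step{4}{Upper bound}
On $\{D=0\}$ we have $H^*(x,\sigma k,m)=\lambda$. We use Proposition \ref{repr} and move a Dirac mass with velocity $\sigma k$. This gives
\[
U(t,\delta_{sk})\le T_tG(\delta_{sk})\le w(s-\sigma t)+\lambda t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{main1} shows that (i) implies (ii).

Suppose that, for every $v$, the function $h(p)-v\cdot p$ has a unique minimizer $p(v)$. Then $h^*$ is differentiable, with gradient $p(v)$. Given $p$, choose $v\in\partial h^{**}(p)$. Then $p\in\partial h^*(v)$, that is, $p=p(v)$. So $h$ has a strict supporting hyperplane at every point, and it is strictly convex.

Consequently, if (i) fails, Proposition \ref{wave} applies for some $v_0,c,q$. With $F=\kappa D$, formula \eqref{waveformula} contradicts \eqref{LTB}. The admissible vectors $b=\sigma k-v_0$ are dense in $\R^d$.
\end{proof}

\subsection{The pointwise Barles--Souganidis condition}
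It is noted in \cite[Remark B.1]{BZ} that \eqref{SCA} does not imply (i-SCA). The next example shows that it does not imply convergence either.

\begin{example}\label{exSCA}
Let $d=1$ and
\[
h(p)=6p+\begin{cases}9(p+1)^2,&p\le-\frac12,\\(p-1)^2,&p\ge-\frac12.\end{cases}
\]
Since $h(-\frac12)=-\frac34$, we can smooth $h$ in a small neighborhood of $-\frac12$, keeping $6p<h(p)<0$ there. Consider
\[
H(p,m)=h(p)-\kappa\iint\sin^2\big(\pi(x-y)\big)\,m(dx)\,m(dy).
\]
We apply Proposition \ref{wave} with $v_0=\sigma=6$, $b=c=0$, $k=q=1$ and $j=2$. The double integral vanishes on Dirac masses and is at least $4D(m)^2$. So for $\kappa$ large we have $\lambda=0$, and there is a Lipschitz solution with
\[
U(t,\delta_x)=\frac1{4\pi}\sin\big(2\pi(x-6t)\big).
\]

Nevertheless, $H(\cdot,m)$ satisfies \eqref{SCA} uniformly in $m$. Indeed, $\{H(\cdot,m)\le0\}$ is an interval $[q_-,q_+]$, bounded uniformly in $m$. On each of the two complementary half-lines, $H(\cdot,m)$ is monotone and $\partial_p^2H\ge2$. Let $q\in[q_-,q_+]$ and $r=p+q$ with $H(r,m)\ge\eta$, say $r>q_+$. Then
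\[
\mu H\Big(q+\frac{r-q}\mu,m\Big)\ge\mu H\Big(q_++\frac{r-q_+}\mu,m\Big)\ge H(r,m)+(1-\mu)(r-q_+)^2 .
\]
As $h$ is locally Lipschitz, $r-q_+$ has a positive lower bound that depends on $\eta$ but not on $m$. The case $r<q_-$ is symmetric.
\end{example}

\subsection{Lagrangians of general growth}
Let $L_0$ be convex and superlinear. After adding a constant, we may assume that $L_0(v)\ge1+|v|$. Write $L_c(v)=L_0(v)-c\cdot v$ and $H_c=L_c^*$.

By a \emph{loop} we mean a curve of probability measures
\[
\nu_s=\sum_{j}a_j\delta_{se_1+\zeta_j(s)},\qquad s\in\T,
\]
with finitely or countably many atoms $j=0,1,\dots$. Here $\zeta_0=0$, and the $\zeta_j$ are smooth periodic curves with values in pairwise disjoint open balls $B_j\subset(-\frac12,\frac12)^d$. The velocities of the atoms are $u_j=e_1+\zeta_j'$. The cost per unit time of following the loop at speed $\theta$ is
\[
\Lambda_s(\theta):=\sum_ja_jL_c(\theta u_j(s))\in(-\infty,+\infty].
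\]
A corner of $\Lambda_s$ at $\theta=1$ produces a wave.

\begin{proposition}\label{loop}
Suppose that a loop, a vector $c$ and a number $\beta>0$ satisfy
\begin{gather}
\sum_{j\ne0}a_jL_0(u_j(s))\le\frac1{10},\quad\text{the series converging uniformly in $s$},\label{W1}\\
\Lambda_s(\theta)\ge\Lambda_s(1)+\beta|\theta-1|\quad\text{for all }s\in\T,\ \theta\in\R.\label{W2}
\end{gather}
Let $w(s)=\frac\beta{2\pi}\sin2\pi s$. Then there are $F,G\in C(\PP)$ such that, for the Lagrangian $L_c(v)+F(m)$,
\[
T_tG(\nu_s)=w(s-t)\qquad\text{for all }t\ge0,\ s\in\T .
\]
\end{proposition}

\begin{proof}
By \eqref{W1}, $a_0\ge\frac9{10}$ and $s\mapsto\Lambda_s(1)$ is continuous.

\step{1}{A phase function}
Let $z(m)=\int e^{2\pi ix_1}m(dx)$. By \eqref{W1}, $s\mapsto z(\nu_s)$ is $C^1$, and
\[
z(\nu_s)=e^{2\pi is}(a_0+\e_1(s)),\qquad\frac d{ds}z(\nu_s)=2\pi i\,e^{2\pi is}(a_0+\e_2(s)),\qquad|\e_1|,|\e_2|\le\tfrac1{10}.
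\]
So $|z(\nu_s)|\ge\frac45$, and $s\mapsto\frac1{2\pi}\arg z(\nu_s)$ is a $C^1$ diffeomorphism of $\T$. Hence there is a $C^1$ map $\vartheta\colon\mathbb C\setminus\{0\}\to\T$ with $\vartheta(z(\nu_s))=s$. In particular, $s\mapsto\nu_s$ is injective. By Tietze's theorem there is $F_0\in C(\PP)$ with $F_0(\nu_s)=-\Lambda_s(1)$.

\step{2}{Momenta}
For $\alpha\in\R$ let
\[
h_s(\alpha):=\inf\Big\{\sum_ja_jH_c(p_j):\ \sum_ja_jp_j\cdot u_j(s)=\alpha\Big\},
\]
where only finitely many $p_j$ are nonzero. The function $h_s$ is convex. It is finite, because $u_0=e_1$ and $H_c$ is bounded below. Maximizing in each $p_j$ separately gives $h_s^*=\Lambda_s$. Thus $h_s=\Lambda_s^*$, and \eqref{W2} yields
\[
h_s(\alpha)=\alpha+F_0(\nu_s)\qquad\text{for }|\alpha|\le\beta.
\]

Fix $k\ge1$. We claim that there are smooth functions $p_j\colon\T^2\to\R^d$, all but finitely many of them zero, such that
\begin{equation}\label{mom}
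\begin{gathered}
\sum_ja_jp_j(t,s)\cdot u_j(s)=w'(s-t),\\
\sum_ja_jH_c(p_j(t,s))<w'(s-t)+F_0(\nu_s)+2^{-k}.
\end{gathered}
\end{equation}
At a single point $(t,s)$, such vectors exist by the formula for $h_s$. We extend them to a neighborhood by changing only $p_0\cdot e_1$, so as to preserve the equality. The strict inequality persists by continuity. Since $H_c$ is convex, a finite partition of unity on $\T^2$ proves the claim.

\step{3}{Approximate subsolutions}
Choose $\chi_j\in C_c^\infty(B_j)$ equal to $1$ near the range of $\zeta_j$. Let
\[
\phi(t,s,x)=\sum_j\chi_j(y)\,p_j(t,s)\cdot y,\qquad\text{where }y\in[-\tfrac12,\tfrac12)^d,\ \ y\equiv x-se_1\pmod{\Z^d}.
\]
This function is smooth, and $D_x\phi(t,s,\cdot)$ equals $p_j(t,s)$ at the $j$-th atom of $\nu_s$. Set
\[
\Psi(t,s,m)=w(s-t)+\int\phi(t,s,x)\,(m-\nu_s)(dx),\qquad
W_k(t,m)=\chi(|z(m)|)\,\Psi\big(t,\vartheta(z(m)),m\big),
\]
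where $\chi$ is smooth, vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,1]$.

The function $W_k$ is periodic in $t$, and $\partial_tW_k$ and $D_mW_k$ are jointly continuous. The equality in \eqref{mom} says that $\partial_s\Psi(t,s,m)=0$ at $m=\nu_s$. Therefore, at $(t,\nu_s)$,
\begin{equation}\label{onloop}
W_k=w(s-t),\qquad\partial_tW_k=-w'(s-t),\qquad D_mW_k=D_x\phi(t,s,\cdot).
\end{equation}
Let $D(m)=\min_s\dd_1(m,\nu_s)$. By \eqref{mom}, \eqref{onloop} and compactness, we can choose successively $r_k>0$, with $r_{k+1}\le r_k/2$, such that
\begin{align}
\partial_tW_k+\int\max_{|q|\le r_k}H_c(D_mW_k+q)\,dm&\le F_0+2^{-k}&&\text{on }\{D\le r_k\},\label{near1}\\
|W_k-W_{k-1}|&\le r_k^2/2&&\text{on }\{D\le r_{k+1}\},\ k\ge2.\label{near2}
\end{align}
Let $X$ be a flow with $\E\int L_0(\dot X_t)\,dt<\infty$. The chain rule, Fenchel's inequality and \eqref{near1} give, for a.e.\ $t$ with $D(m_t)\le r_k$,
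\begin{equation}\label{along}
\frac d{dt}W_k(t,m_t)+r_k\E|\dot X_t|\le\E L_c(\dot X_t)+F_0(m_t)+2^{-k}.
\end{equation}
For $k=1$, the same inequality holds without restriction on $m_t$ if $2^{-1}$ is replaced by a constant $C_0$ independent of $X$.

\step{4}{Gluing}
Let $\delta_k=r_k(r_k-D)_+$. Define $\widetilde W_1=W_1$ and
\[
\widetilde W_k=\min\big\{\max\{W_k,\widetilde W_{k-1}-\delta_k\},\ \widetilde W_{k-1}+\delta_k\big\},\qquad k\ge2 .
\]
By induction and \eqref{near2}, $\widetilde W_k=W_k$ on $\{D\le r_{k+1}\}$. Also $\widetilde W_k=\widetilde W_{k-1}$ on $\{D\ge r_k\}$, and $|\widetilde W_k-\widetilde W_{k-1}|\le r_k^2$ everywhere. So $\widetilde W_k$ converges uniformly to a continuous $W$, with $W(t,\nu_s)=w(s-t)$.

Choose a continuous $\omega\ge0$ such that $\omega(0)=0$, $\omega\ge C_0$ on $[r_2,\infty)$, and $\omega\ge2^{1-k}$ on $[r_{k+1},r_k]$ for $k\ge2$. Set
\[
F=F_0+\omega(D),\qquad G=W(0,\cdot).
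\]
Fix $n\ge2$. The function $\widetilde W_n$ equals $W_1$ on $\{D\ge r_2\}$ and $W_n$ on $\{D\le r_{n+1}\}$. At each point of $\{r_{k+1}\le D\le r_k\}$, $2\le k\le n$, it equals one of $W_k$ and $W_{k-1}\pm\delta_k$. Along the flow $X$ all these functions are absolutely continuous, and $|\frac d{dt}\delta_k(m_t)|\le r_{k-1}\E|\dot X_t|$. Two absolutely continuous functions have the same derivative a.e.\ on the set where they agree. So \eqref{along} gives
\[
\frac d{dt}\widetilde W_n(t,m_t)\le\E L_c(\dot X_t)+F(m_t)+2^{-n}\qquad\text{for a.e.\ }t.
\]
Integrating and letting $n\to\infty$, we obtain $W(t,\cdot)\le T_tG$.

On the other hand, the flow that follows the loop has zero action, because $\Lambda_s(1)+F(\nu_s)=0$. Hence $T_tG(\nu_s)\le G(\nu_{s-t})=w(s-t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
If (i) holds, then $L_c+F$ satisfies (L1) and (L3). By superlinearity it also satisfies (L2)(a). So (ii) follows from Theorem \ref{main3}.

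If (i) fails, it suffices to construct a loop as in Proposition \ref{loop}. We build it from groups of atoms. Let $v\in\R^d$ and $N\ge1$, and let $g\in C^\infty(\T)$ have mean zero. A \emph{group of type $(v,g,N)$} consists of $N$ atoms of equal mass, with velocities
\[
e_1+g(Ms+i/N)\,(v-e_1),\qquad i=1,\dots,N .
\]
The corresponding curves $\zeta_j$ are periodic, with oscillation $O(1/M)$. For a large integer $M$ they fit into any $N$ prescribed balls. So countably many groups can be combined in one loop. The remaining mass is given to atom $0$.

\smallskip\noindent
\emph{Case 1: $\theta\mapsto L_0(\theta v_0)$ is not differentiable at $1$ for some $v_0$.}
Let $v_1=2e_1-v_0$. We use one group of type $(v_0,g,N)$ and total mass $a$, where $N$ is even and
\[
|g|\le1,\qquad g(\cdot+\tfrac12)=-g,\qquad g=1\ \text{ on }\big[\tfrac1{4N},\tfrac12-\tfrac1{4N}\big].
\]
All the velocities lie in the segment $[v_0,v_1]$. We can therefore fix $a>0$, independent of $N$, so that \eqref{W1} holds.

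At each time, all but at most two of the velocities in the group are equal to $v_0$ or $v_1$, in equal numbers. Hence, on $[0,2]$ and uniformly in $s$, $\Lambda_s$ differs from
\[
\bar\Lambda(\theta)=(1-a)L_c(\theta e_1)+\tfrac a2L_c(\theta v_0)+\tfrac a2L_c(\theta v_1)
\]
by a function with Lipschitz constant $O(1/N)$. The convex function $\bar\Lambda$ has a corner at $1$, and it depends on $c$ only through the term $-\theta\,c\cdot e_1$. Choose $c$ so that its one-sided derivatives at $1$ are $\pm2\beta$, for some $\beta>0$. By convexity, \eqref{W2} holds for $N$ large.

\smallskip\noindent
\emph{Case 2: the doubling inequality fails.}
Then $\sup_vL_0(\theta v)/L_0(v)=+\infty$ for every $\theta>1$, since otherwise iteration and convexity would give the doubling inequality. For $n\ge1$, let $\theta_n=1+\frac1n$ and choose $v_n$ with
\begin{equation}\label{nondoubling}
L_0(\theta_n^2v_n)\ge2^nL_0(\theta_nv_n).
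\end{equation}
Let $N_n=\lceil|v_n|\rceil+4$. Take a smooth $\psi_n\colon\T\to[0,1]$, equal to $1$ on a closed interval of length $1/N_n$ and supported in an interval of length less than $2/N_n$. Let $\bar\psi_n$ be its mean, and put $g_n=(\psi_n-\bar\psi_n)/(1-\bar\psi_n)$. Then $-4/N_n\le g_n\le1$.

For each $n$ we use a group of type $(v_n,g_n,N_n)$ in which every atom has mass $\e2^{-n}/L_0(\theta_nv_n)$. At each time, the velocities in this group have three properties:
\begin{itemize}
\item at least one of them equals $v_n$;
\item all but at most two lie in the ball $\{|v|\le5\}$;
\item all lie in the convex hull of $v_n$ and this ball.
\end{itemize}
Let $\ell_{n,s}(\theta)$ be the sum of $a_jL_0(\theta u_j(s))$ over the group. This function is convex and nonnegative. Since $N_n\le5L_0(\theta_nv_n)$, it is at most $C\e2^{-n}$ at $\theta=0$ and at $\theta=\theta_n$, hence on $[0,\theta_n]$. This gives \eqref{W1} for $\e$ small.

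Let $\theta>1$. By \eqref{nondoubling} and convexity, $\ell_{n,s}(\theta)\ge\e$ as soon as $\theta_n^2\le\theta$. So $\Lambda_s(\theta)=+\infty$.

Let $\theta<1$. By convexity,
\[
\frac{\ell_{n,s}(1)-\ell_{n,s}(\theta)}{1-\theta}\le n\big(\ell_{n,s}(\theta_n)-\ell_{n,s}(1)\big)\le C\e\,n2^{-n}.
\]
The corresponding quotient for atom $0$ is also bounded above. Moreover, $\sum_ja_ju_j(s)\cdot e_1\ge\frac45$ by \eqref{W1}. For $c=c_1e_1$ with $c_1>0$, we obtain
\[
\Lambda_s(\theta)-\Lambda_s(1)\ge\big(\tfrac45c_1-C\big)(1-\theta).
\]
Thus \eqref{W2} holds with $\beta=1$ when $c_1$ is large.
\end{proof}

\appendix

\section{Technical results}\label{appA}

We use Tonelli's theorem in the following form \cite[Chapters 2 and 3]{BGH}. Let $\ell(s,x,v)$ be continuous, convex in $v$ and uniformly superlinear. Then $\gamma\mapsto\int_0^t\ell(s,\gamma,\dot\gamma)\,ds$, extended by $+\infty$ outside the absolutely continuous curves, has compact sublevel sets in $C([0,t];\T^d)$.

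\begin{proof}[Proof of Lemma \ref{trunc}]
Choose $0<r_j\uparrow\infty$ such that $L\ge j^2|v|$ for $|v|\ge r_j$, and $C\ge0$ such that $L\ge-C$. The function
\[
\Theta(r)=\sum_{j\ge1}(r-2r_j)_+-C
\]
is convex, nondecreasing and superlinear. For $r_j\le|v|<r_{j+1}$ we have $\Theta(|v|)\le j|v|$ and $\Theta(2|v|)\le2j|v|$. So $\Theta(|v|)\le L$ everywhere, and $\Theta(2|v|)/L\to0$ uniformly as $|v|\to\infty$.

By (L1), $L^*$ is finite and continuous. Set
\[
L_k(x,v,m)=\max\Big\{\Theta(|v|),\ \max_{|p|\le k}\big(p\cdot v-L^*(x,p,m)\big)\Big\}.
\]
These functions satisfy (L1) and (i), and they increase to $L$. Each of them is uniformly continuous in $m$, uniformly in $(x,v)$.

Suppose that $X^n\to X$ in law. Then $m^n_s\to m_s$ for every $s$, so replacing $m_s^n$ by $m_s$ in $A_k(X^n)$ causes an error that tends to $0$. Tonelli's theorem for $L_k(x,v,m_s)$ and the portmanteau theorem give $A_k(X)\le\liminf_nA_k(X^n)$. Thus $A_k$ and $A=\sup_kA_k$ are lower semicontinuous. Their sublevel sets are tight, by Tonelli's theorem for $\Theta$ and Markov's inequality, and hence compact.

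Finally, let $a=\lim_k\min A_k$. The nonempty compact sets $\{A_k\le a\}$ decrease, and any point of their intersection satisfies $A\le a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{semigroup}]
Flows can be restricted to subintervals. Two flows with matching end marginals can be concatenated, by conditioning on the junction point. So $T_t$ is a semigroup on bounded functions. It preserves order and commutes with the addition of constants, so it is non-expansive.

Let $G\in C(\PP)$. Constant flows give $T_\tau G\le G+C\tau$. An optimal flow on $[0,\tau]$ therefore satisfies $-C\tau\le A(X)\le2\|G\|_\infty+C\tau$. For every $K$ we have $L\ge K|v|-C_K$, so
\[
K\dd_1(m_0,m_\tau)\le2\|G\|_\infty+(C+C_K)\tau.
\]
It follows that $\omega(\tau):=\|T_\tau G-G\|_\infty\to0$ as $\tau\to0$. Also $\|T_{t+\tau}G-T_tG\|_\infty\le\omega(\tau)$ for all $t$.

By convexity, $L\le C+C_\tau|v|$ for $|v|\le\sqrt d/\tau$, with $C$ independent of $\tau$. Join $m$ to $m'$ in time $\tau$ along the geodesics of a $\dd_1$-optimal coupling. This gives
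\[
T_tG(m')\le T_{t+\tau}G(m')+\omega(\tau)\le T_tG(m)+\omega(\tau)+C\tau+C_\tau\dd_1(m,m').
\]
Uniform continuity follows, as well as a bound on the oscillation of $T_tG$ that does not depend on $t$.

The function $t\mapsto\max T_t0$ is subadditive, $t\mapsto\min T_t0$ is superadditive, and their difference is bounded. By Fekete's lemma there is $\lambda$ with $\min T_t0\le\lambda t\le\max T_t0$ for all $t$. So $T_t0-\lambda t$ is bounded, and hence so is $T_tG-\lambda t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{speed}]
We adapt the classical reparametrization argument for Lipschitz regularity; see \cite{AAB}. Let $X$ be optimal, and let $I\subset[0,t]$ be an interval of length $1$. For a flow $\widetilde X$ on the same probability space that agrees with $X$ outside the interior of $I$, set
\[
J=\int_I\Big(L(\widetilde X_s,\dot{\widetilde X}_s,m_s)-L(X_s,\dot X_s,m_s)+C|\widetilde X_s-X_s|_\T\Big)ds ,
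\]
with $C$ from (L2)(b). Optimality gives $\E J\ge0$. We may use $\widetilde X$ on the event $\{J<0\}$ and keep $X$ elsewhere, so in fact $J\ge0$ a.s.

First take $\widetilde X$ to be a geodesic on $I$. We find that $\int_I|\dot X_s|\,ds\le R/2$ a.s., where $R$ depends only on $L$. The $\dd_1$-length of $(m_s)_{s\in I}$ is then at most $R/2$ as well.

Let $K\ge2R$ and fix a path. The set $I_1=\{s\in I:|\dot X_s|>K\}$ has measure $\delta\le\frac14$. The set $\{s\in I:|\dot X_s|\le R\}$ has measure at least $\frac12$; let $I_2$ be its initial part of measure $2\delta$. Let $\tau\colon I\to I$ be the increasing Lipschitz bijection with $\tau'=2$ on $I_1$, $\tau'=\frac12$ on $I_2$, and $\tau'=1$ elsewhere. Define $\widetilde X_{\tau(s)}=X_s$.

Since $|\tau(s)-s|\le\delta$, the length bounds and Fubini's theorem give
\[
\int_I|\widetilde X_s-X_s|_\T\,ds\le R\delta,\qquad\int_I\dd_1(m_{\tau(s)},m_s)\,ds\le R\delta .
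\]
Changing variables and using (L2)(b), we obtain
\[
0\le J\le\delta\,(C'-\beta(K)),\qquad\beta(K):=\inf_{x,\,m,\,|v|\ge K}\big\{L(x,v,m)-2L(x,v/2,m)\big\},
\]
where $C'$ depends only on $L$. If $p\in\partial_vL(x,v/2,m)$, then
\[
L(x,v,m)-2L(x,v/2,m)\ge p\cdot\frac v2-L(x,v/2,m)=L^*(x,p,m)\ge|p|-C .
\]
By superlinearity, $|p|\to\infty$ uniformly as $|v|\to\infty$. So $\beta(K)>C'$ for $K$ large, and then $\delta=0$ a.s.
\end{proof}

\begin{proof}[Proof of Proposition \ref{repr}]
The function $L$ is continuous and convex in $v$, and $C^{-1}|v|^2-C\le L\le C(1+|v|^2)$. This gives (L1) and (L2)(a).

The envelope $H^{**}$ obeys the same quadratic bounds as $H$. By convexity these give the Lipschitz estimate in $p$. Moreover, $H^{**}(x,p,m)$ is the infimum of $\sum_i\alpha_iH(x,p_i,m)$ over convex combinations $\sum_i\alpha_ip_i=p$. One may restrict it to those with $\sum_i\alpha_i|p_i|^2\le C(1+|p|^2)$, which gives the Lipschitz estimate in $(x,m)$.

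Let $U(t,\cdot)=T_tG$. Suppose that $\hat U-\Phi$ has a local extremum at $(t,Z)$, and write $m=\mathcal L(Z)$ and $P=D\Phi(t,Z)$.

Consider first a maximum. For bounded $Y\in\HH$, we use the flow $Z-(\tau-s)Y$, $0\le s\le\tau$, in the identity $U(t,\cdot)=T_\tau U(t-\tau,\cdot)$. Letting $\tau\to0$ gives
\[
\partial_t\Phi(t,Z)+\E[P\cdot Y-L(Z,Y,m)]\le0.
\]
The supremum of the expectation over $Y$ is $\E H^{**}(Z,P,m)$. So $U$ is a subsolution.

Consider now a minimum, and take an optimal flow for $T_\tau U(t-\tau,\cdot)(m)$. Partition $\T^d$ into finitely many Borel sets $B$ of diameter at most $\tau^2$. On each event $\{Z\in B\}$ of positive probability, realize the law of the flow conditioned to end in $B$. This is possible because $\Omega$ is non-atomic. After lifting the paths to $\R^d$, we have a copy $X$ of the flow on $\Omega$ with $|X_\tau-Z|\le\tau^2$ a.s.

Since $A(X)$ is bounded, $\|X_0-Z\|_2\le C\sqrt\tau$. For small $\tau$ we therefore have
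\[
A(X)=\hat U(t,Z)-\hat U(t-\tau,X_0)\le\Phi(t,Z)-\Phi(t-\tau,X_0)\le C\tau+C\int_0^\tau\|\dot X_s\|_2\,ds .
\]
The lower bound on $L$ now yields $\int_0^\tau\|\dot X_s\|_2^2\,ds\le C\tau$, so $\|X_s-Z\|_2\le C\tau$ for all $s$. Expanding $\Phi$ and using Fenchel's inequality, we get
\begin{align*}
0&\le\tau\,\partial_t\Phi(t,Z)+\E\int_0^\tau\big(P\cdot\dot X_s-L(X_s,\dot X_s,m_s)\big)\,ds+o(\tau)\\
&\le\tau\big(\partial_t\Phi(t,Z)+\E H^{**}(Z,P,m)\big)+o(\tau).
\end{align*}
So $U$ is a supersolution.

Finally, $S_tG$ is a subsolution for $H^{**}$, because $H^{**}\le H$. Comparison gives $S_tG\le T_tG$.
\end{proof}

\section{Comparison with (i-SCA)}\label{appB}

\begin{lemma}
Under (A1), condition (i-SCA) implies (C).
\end{lemma}

\begin{proof}
Fix $m\notin\mathcal E$ and write $h_x=H(x,\cdot,m)$. We first show that, for $m$-a.e.\ $x$ and all $p,q\in\R^d$,
\begin{equation}\label{mid}
h_x(q+p)>h_x(q)\quad\Longrightarrow\quad h_x(q+2p)+h_x(q)>2h_x(q+p).
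\end{equation}
Suppose not. Then, for some $n$, the compact set
\[
\big\{(x,p,q):\ |p|,|q|\le n,\ \ h_x(q+p)\ge h_x(q)+\tfrac1n,\ \ h_x(q+2p)+h_x(q)\le2h_x(q+p)\big\}
\]
projects onto a set $B\subset\T^d$ with $m(B)>0$. Let $x\mapsto(p(x),q(x))$ be a Borel selection on $B$, and let $p_0(x)$ be a bounded Borel minimizer of $h_x$. Take $X$ with law $m$ and an event $E\subset\{X\in B\}$ of small positive probability. Set
\[
P=p(X)\mathbf 1_E,\qquad Q=q(X)\mathbf 1_E+(p_0(X)+re_1)\mathbf 1_{\Omega\setminus E}.
\]
Since $m\notin\mathcal E$, we have $\hat H(X,Q)+\lambda<0$ for $r=0$ if $\mathbb P(E)$ is small enough. By coercivity and continuity, we can then choose $r$ so that $\hat H(X,Q)+\lambda=0$. For this choice,
\[
\eta:=\hat H(X,P+Q)+\lambda\ge\mathbb P(E)/n>0,\qquad\hat H(X,2P+Q)+\lambda\le2\eta .
\]
This contradicts (i-SCA) with $\mu=\frac12$ and $\theta=0$, and \eqref{mid} is proved.

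By \eqref{mid}, $h_x$ is constant on every segment on which it is affine. It remains to prove convexity. Suppose that the restriction $g$ of $h_x$ to some segment rises above its chord $l$. Orient the segment so that $l$ is nondecreasing, and let $s$ be the leftmost maximizer of $g-l$. This is an interior point. For small $\e>0$ we have
\[
g(s-\e)<g(s),\qquad g(s-\e)+g(s+\e)<2g(s),
\]
which contradicts \eqref{mid}.
\end{proof}

\begin{example}[A strictly convex Hamiltonian without (i-SCA)]\label{exstrict}
Let $g$ be the piecewise affine interpolation of $r^2$ at the points $0,1,2,4,8,\dots$. Let $c\in\R^d$, let $F$ be Lipschitz and non-constant, and set
\[
H(x,p,m)=g(|p+c|)+\sqrt{1+|p+c|^2}-1-F(m).
\]
This Hamiltonian satisfies (A1). It is strictly convex in $p$, so it satisfies (C).

Since $S_t0\le T_t0\le tF$, we have $\lambda\le\min F$. We can therefore choose $X$ with $\eta:=\hat F(X)-\lambda>0$. For large $n$, take an event $E_n$ of probability $\eta4^{-n}$, and let
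\[
Q_n=-c+2^ne_1\mathbf 1_{E_n},\qquad P_n=2^{n-1}e_1\mathbf 1_{E_n}.
\]
As $n\to\infty$, the values of $\hat H(X,\cdot)+\lambda$ at $Q_n$, $P_n+Q_n$ and $2P_n+Q_n$ converge to $0$, $\frac32\eta$ and $3\eta$, respectively. Condition (i-SCA), with $\mu=\frac12$ and $\theta\to0$, would give $\frac32\eta\ge\frac32\eta+\frac12\psi_\eta$. So (i-SCA) fails.
\end{example}

\begin{thebibliography}{GMS21}

\bibitem[AAB89]{AAB} L.~Ambrosio, O.~Ascenzi and G.~Buttazzo, Lipschitz regularity for minimizers of integral functionals with highly discontinuous integrands, \emph{J. Math. Anal. Appl.} 142 (1989).

\bibitem[BIM13]{BIM} G.~Barles, H.~Ishii and H.~Mitake, A new PDE approach to the large time asymptotics of solutions of Hamilton--Jacobi equations, \emph{Bull. Math. Sci.} 3 (2013).

\bibitem[BS00]{BS} G.~Barles and P.~E.~Souganidis, On the large time behavior of solutions of Hamilton--Jacobi equations, \emph{SIAM J. Math. Anal.} 31 (2000).

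\bibitem[BZ26]{BZ} E.~Bayraktar and A.~Zitridis, Long-time behavior of first-order Hamilton--Jacobi equations in the Wasserstein space, arXiv:2611.01479 (2026).

\bibitem[BGH98]{BGH} G.~Buttazzo, M.~Giaquinta and S.~Hildebrandt, \emph{One-dimensional Variational Problems}, Oxford University Press, 1998.

\bibitem[CM20]{CM} P.~Cardaliaguet and M.~Masoero, Weak KAM theory for potential MFG, \emph{J. Differential Equations} 268 (2020).

\bibitem[DS06]{DS} A.~Davini and A.~Siconolfi, A generalized dynamical approach to the large time behavior of solutions of Hamilton--Jacobi equations, \emph{SIAM J. Math. Anal.} 38 (2006).

\bibitem[DC95]{DC} M.~J.~Dias Carneiro, On minimizing measures of the action of autonomous Lagrangians, \emph{Nonlinearity} 8 (1995).

\bibitem[Fat98]{F} A.~Fathi, Sur la convergence du semi-groupe de Lax--Oleinik, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 327 (1998).

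\bibitem[GMS21]{GMS} W.~Gangbo, S.~Mayorga and A.~\'Swi\k{e}ch, Finite dimensional approximations of Hamilton--Jacobi--Bellman equations in spaces of probability measures, \emph{SIAM J. Math. Anal.} 53 (2021).

\bibitem[GT14]{GT} W.~Gangbo and A.~Tudorascu, Weak KAM theory on the Wasserstein torus with multidimensional underlying space, \emph{Comm. Pure Appl. Math.} 67 (2014).

\bibitem[GN16]{GN} D.~Gomes and L.~Nurbekyan, An infinite-dimensional weak KAM theory via random variables, \emph{Discrete Contin. Dyn. Syst.} 36 (2016).

\bibitem[II09]{II} N.~Ichihara and H.~Ishii, Long-time behavior of solutions of Hamilton--Jacobi equations with convex and coercive Hamiltonians, \emph{Arch. Ration. Mech. Anal.} 194 (2009).

\bibitem[Mat91]{M} J.~N.~Mather, Action minimizing invariant measures for positive definite Lagrangian systems, \emph{Math. Z.} 207 (1991).

\bibitem[NR99]{NR} G.~Namah and J.-M.~Roquejoffre, Remarks on the long time behaviour of the solutions of Hamilton--Jacobi equations, \emph{Comm. Partial Differential Equations} 24 (1999).

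\end{thebibliography}

\end{document}
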